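# Convex hyperspheres of large curvature without diameter bounds

Claude

*Autonomous unpublished manuscript*

**Abstract:** For an open dense set of metrics on any closed manifold of dimension at least $3$, and for every curvature function, we determine all locally convex immersed hyperspheres of large constant (or suitably prescribed) curvature. When they are non-degenerate in the sense of Theorem II, their algebraic number is $-1$ times the Euler Characteristic. The classification extends to every metric and every curvature function exactly in dimension $3$. For mean curvature, it extends to every metric exactly in odd dimensions.

## 1 - Introduction.

### 1.1 Background.

Let $M$ be a closed Riemannian manifold of dimension $n+1\geq3$. In [22], Ye perturbs the small geodesic spheres about a non-degenerate critical point of the scalar curvature into spheres of constant mean curvature. Mahmoudi [13] treats the higher mean curvatures, and Pacard and Xu [17] treat degenerate critical points.

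In [21], Smith carries out the construction for a general curvature function $K$, and shows that the signatures of the resulting spheres add up to $-\chi(M)$. This counts all locally convex spheres of curvature close to a large number $h$ only if there are no others. Theorem III of [21] proves this under two hypotheses:

(a) $K$ is mean curvature, or is defined on the positive cone and has unbounded growth in each variable; and

(b) the spheres have diameter at most $C/h$.

Rosenberg and Smith [18] obtain the count $-\chi(M)$, over explicit ranges of curvatures, for particular $K$. They treat mean curvature among pointwise pinched spheres, extrinsic curvature in pinched manifolds and in dimension $3$, and special Lagrangian curvature. Laurain's concentration theorem [11] for mean curvature in dimension $3$ needs no convexity, but again assumes small diameter.

We remove (a) entirely, remove (b) for generic metrics, and find the dimensions in which (b) can be removed for all metrics. The obstruction comes from totally geodesic submanifolds.

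### 1.2 Main Results.

Let $K$ be any curvature function in the sense of [21] (see Section 2.1). Hypersurfaces are connected, immersed, furnished with a unit normal, and taken up to reparametrisation. They are **locally convex** if their shape operator is non-negative.

Given $f\in C^\infty(M)$ and $t>0$, a **$t$-solution** is a closed, locally convex hypersurface whose $K$-curvature is prescribed by $t^{-1}(1+t^2f)$. **Ye's spheres** are the $t$-solutions obtained by perturbing geodesic spheres of radius $t$ (see Section 3). We say that **uniqueness holds** for $(M,K)$ if, for every $f$ and all sufficiently small $t$, every $t$-solution diffeomorphic to $S^n$ is one of Ye's spheres.

**Theorem I, Uniqueness.** *Uniqueness holds for $(M,K)$ in each of the following cases:*

*(i) $M$ has no totally geodesic submanifold, complete or not, of dimension $m$ with $2\leq m\leq n-1$;*

*(ii) $M$ has negative sectional curvature;*

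*(iii) $n$ is even and $K(1,0,\dots,0)>0$.*

*In case (i), the conclusion holds for all $t$-solutions with vanishing first Betti number. For arbitrary $M$ and $K$, it holds for all $t$-solutions of diameter at most $r$ in $M$, where $r>0$ depends only on $M$.*

*Remark:* Some topological hypothesis is needed in (i), as the tubes about a closed geodesic of a hyperbolic $3$-manifold show for mean curvature.

Condition (i) is vacuous when $n=2$. In general, the metrics with no totally geodesic submanifold of dimension strictly between $1$ and $n+1$ contain an open dense set, by Lytchak and Petrunin [12, §3] (see also [16]). Let $R$ be the scalar curvature, normalised to equal $1$ on the unit sphere, and denote:
$$R_f=R+\frac{2(n+3)}{n+1}f.$$

**Theorem II, Counting.** *Every closed manifold of dimension at least $3$ carries an open dense set of metrics with the following property. Let $K$ be any curvature function, and suppose that $R_f$ is a Morse function. For small $t$, the $t$-solutions diffeomorphic to $S^n$ are embedded, non-degenerate, and in bijection with the critical points of $R_f$. Their algebraic number is $-\chi(M)$.*

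The scalar curvature of a generic metric is a Morse function (see [15]), so this includes the case $f=0$ of constant curvature. Genericity cannot be dropped:

**Theorem III, Optimality.**

*(i) Uniqueness holds for mean curvature in every closed $(n+1)$-manifold if and only if $n$ is even.*

*(ii) Uniqueness holds for every curvature function in every closed $(n+1)$-manifold if and only if $n=2$.*

*(iii) For $n=8,12,16,\dots$, every closed $(n+1)$-manifold carries a metric for which uniqueness fails for extrinsic curvature.*

The counterexamples are embedded, locally strictly convex spheres of constant curvature, and their curvature functions satisfy (a). Unlike those of [18], our results give no explicit threshold for the curvature.

### 1.3 Summary.

The argument is arranged as follows:

(i) Section 2 collects facts about curvature functions and convex hypersurfaces of Euclidean space;

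(ii) Section 3, which is not new, constructs Ye's spheres and computes their signatures;

(iii) Section 4 shows that a solution is one of Ye's spheres as soon as a strictly convex function has a local maximum of definite size on it;

(iv) Section 5 shows that otherwise the solutions collapse along totally geodesic submanifolds, and proves Theorems I and II; and

(v) Section 6 proves Theorem III.

## 2 - Preliminaries.

### 2.1 Curvature Functions.

Let $\Gamma\subseteq\mathbb R^n$ be a closed, convex, symmetric cone containing $\Gamma_0=[0,\infty[^n$. A **curvature function** is a continuous, symmetric, concave function $K$ on $\Gamma$, homogeneous of degree $1$, with $K(1,\dots,1)=1$. It vanishes on $\partial\Gamma$. In the interior it is smooth and positive, with $K_i:=\partial_iK>0$. We also view $K$ as a function of symmetric matrices.

For a locally convex hypersurface with $K>0$, we denote the immersion by $z$, the outward normal by $\nu$, the shape operator by $A$, and the principal curvatures by $\lambda_1\geq\dots\geq\lambda_n\geq0$. Indices refer to an orthonormal basis of principal directions. Monotonicity, homogeneity and concavity give:
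$$K\leq\lambda_1,\qquad \sum K_i\lambda_i=K,\qquad K_1\leq\dots\leq K_n,\qquad T:=\sum K_i\geq1. \tag{2.1}$$
The second derivative of $K$ in the direction of a symmetric matrix $B$ is (see [2]):
$$D^2K(B,B)=\sum K_{ij}B_{ii}B_{jj}+\sum_{i\neq j}\frac{K_i-K_j}{\lambda_i-\lambda_j}B_{ij}^2 .$$
Since $0\leq\lambda_1-\lambda_i\leq\lambda_1$, this yields:
$$-D^2K(B,B)\geq\frac2{\lambda_1}\sum(K_i-K_1)B_{1i}^2. \tag{2.2}$$
We write $L\phi=\sum K_i\phi_{;ii}$, where the semi-colon denotes covariant differentiation along the hypersurface.

### 2.2 Locally Convex Immersions.

We use the following theorem of van Heijenoort [7] and Jonker and Norman [8], which requires no smoothness.

**Theorem 2.1.** *A complete, locally convex, immersed hypersurface of $\mathbb R^{n+1}$, $n\geq2$, is either embedded as the boundary of a convex set, or is the product of a plane curve with $\mathbb R^{n-1}$.*

Every closed convex set is the product of a linear subspace with a closed convex set $\Omega$ containing no line. For such an $\Omega$, there exist a unit vector $e$ and $c>0$ such that:
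$$\langle x,e\rangle\leq c^{-1}-c|x|\qquad\text{for all }x\in\Omega. \tag{2.3}$$
If $\Omega$ is unbounded, we may take $-e$ to be a recession direction. Indeed, take it along the shortest vector in the convex hull of the unit recession directions.

The next lemma goes back to Hartman [6] for elementary symmetric functions.

**Lemma 2.2.** *Let $\Sigma$ be a smooth, complete, locally convex hypersurface of $\mathbb R^{n+1}$ with $K=1$ and $A$ bounded. Then $\Sigma$ covers a round cylinder $S^k\times\mathbb R^{n-k}$, $1\leq k\leq n$, whose radius is determined by $k$. If $k=n$, it is an embedded unit sphere.*

**Proof:** This is clear for a product with a plane curve. Otherwise, $\Sigma=\partial\Omega\times\mathbb R^{n-k}$, where $\Omega\subseteq\mathbb R^{k+1}$ contains no line. If $\Omega$ is compact, it is a ball by Alexandrov's reflection principle [1].

Suppose that $\Omega$ is unbounded, and choose $e$ as above, so that $\langle\nu,e\rangle\geq0$. The principal curvatures lie in a compact subset of the interior of $\Gamma$, so $b:=\sup T$ is finite. By the Cauchy–Schwarz inequality, $b\sum K_i\lambda_i^2\geq1$. The function $\phi=\langle z-b\nu,e\rangle$ therefore satisfies:
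$$L\phi=\Big(b\sum K_i\lambda_i^2-1\Big)\langle\nu,e\rangle\geq0.$$
By (2.3), $\phi$ attains its maximum and is not constant. This contradicts the strong maximum principle. $\square$

**Corollary 2.3.** *Let $\Sigma_j$ be $t_j$-solutions with $t_j\to0$. Suppose that $t_j\lambda_1$ is uniformly bounded on intrinsic balls of fixed radius about points $q_j$. After rescaling by $t_j^{-1}$, a subsequence of $(\Sigma_j,q_j)$ converges smoothly to one of the hypersurfaces of Lemma 2.2.*

**Proof:** The rescaled principal curvatures lie in a compact subset of the interior of $\Gamma$. The equation for local graphs is thus uniformly elliptic and concave, and the Evans–Krylov and Schauder estimates [5, Ch. 17] bound all derivatives. $\square$

## 3 - Ye's Spheres.

### 3.1 Existence and Local Uniqueness.

We follow [22], [17] and [21]. Let $S_p$ be the unit sphere of $T_pM$. Let $H_1$ be the space of linear functions on $S_p$, and let $\Pi_1$ be the orthogonal projection onto $H_1$. For small $\varphi\in C^{2,\alpha}(S_p)$, let $E(t,p,\varphi)\in C^{0,\alpha}(S_p)$ be the value of $tK-(1+t^2f)$ on the hypersurface:
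$$y\mapsto\mathrm{Exp}_p\big(t(1+\varphi(y))y\big).$$
Then $E$ is smooth up to $t=0$. At $\varphi=0$, we have $D_\varphi E=-\frac1n(\Delta+n)+O(t^2)$, and the leading term has kernel $H_1$.

Normalise $\mathrm{Ric}$ to equal the metric on the unit sphere. Since $K_i(1,\dots,1)=1/n$, the usual expansion of the shape operator of a geodesic sphere gives:
$$E(t,p,0)=-t^2\Big(\tfrac13\mathrm{Ric}(y,y)+f(p)\Big)-t^3\Big(\tfrac14(\nabla_y\mathrm{Ric})(y,y)+\nabla_yf\Big)+O(t^4).$$
By the Implicit Function Theorem, for small $t$ there is a unique small $\varphi_{t,p}\in H_1^\perp$ such that $E(t,p,\varphi_{t,p})\in H_1$. It is smooth in $(t,p)$ and is $O(t^2)$. Denote the corresponding hypersurface by $\Sigma_{t,p}$.

The coefficient of $t^2$ above is even in $y$. The contracted Bianchi identity gives $\Pi_1\big((\nabla_y\mathrm{Ric})(y,y)\big)=\frac{2(n+1)}{n+3}\nabla_yR$. Since $\varphi_{t,p}$ contributes only $O(t^4)$ to $\Pi_1E$, we obtain:
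$$E(t,p,\varphi_{t,p})(y)=t^3\langle V_t(p),y\rangle,\qquad V_0=-\frac{n+1}{2(n+3)}\nabla R_f, \tag{3.1}$$
where $V_t$ is a smooth family of vector fields. **Ye's spheres** are the $\Sigma_{t,p}$ with $V_t(p)=0$. They are embedded and locally strictly convex.

**Proposition 3.1.** *Let $\Sigma_j$ be $t_j$-solutions, $t_j\to0$, which converge smoothly to a unit sphere after rescaling by $t_j^{-1}$. For large $j$, there is a unique $p_j$ with $\Sigma_j=\Sigma_{t_j,p_j}$, and $V_{t_j}(p_j)=0$.*

**Proof:** Use rescaled coordinates in which the limit is centred at $0$. Write $\Sigma_j$ as the radial graph of $1+\varphi_{j,a}$ about a point $a$ near $0$. The maps $a\mapsto\Pi_1\varphi_{j,a}$ converge smoothly to their Euclidean counterpart, which is $-\langle a,\cdot\rangle+O(|a|^2)$. They therefore have a unique zero $a_j$ near $0$, and $a_j\to0$. The uniqueness of $\varphi_{t,p}$ now identifies $\Sigma_j$. Any other admissible centre also tends to $0$, since $\varphi_{t,p}=O(t^2)$, and so equals $a_j$. $\square$

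### 3.2 The Signature.

The Jacobi operator of a $t$-solution is the linearisation of $K-t^{-1}(1+t^2f)$ under normal variations. The solution is **non-degenerate** if this operator is invertible. Its **signature** is then $(-1)^\mu$, where $\mu$ is the number of negative real eigenvalues, counted with algebraic multiplicity. The **algebraic number** of solutions is the sum of their signatures.

The next result, and the idea of proving it by moving the centre, are due to Smith [21].

**Proposition 3.2.** *If $R_f$ is a Morse function, then for small $t$, Ye's spheres are non-degenerate and in bijection with the critical points of $R_f$. Their algebraic number is $-\chi(M)$.*

**Proof:** The bijection follows from (3.1) and Proposition 3.1. Let $V_t(p)=0$, and let $J_t$ be $t^2$ times the Jacobi operator of $\Sigma_{t,p}$. Then $J_t\to-\frac1n(\Delta+n)$, and the real eigenvalues of $J_t$ are uniformly bounded below by the maximum principle. By perturbation theory [9], $J_t$ has one simple real eigenvalue near $-1$, a group of eigenvalues near $0$ whose spectral projection $P_t$ tends to $\Pi_1$, and no other non-positive real eigenvalue.

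Move $p$ with velocity $tv$. In the rescaled metric, $\Sigma_{t,p}$ has normal velocity $\xi_v=\langle v,\cdot\rangle+O(t)$. Differentiating (3.1) and applying $P_t$ yields:
$$J_tP_t\xi_v=t^4P_t\langle\nabla_vV_t,\cdot\rangle.$$
The maps $v\mapsto P_t\xi_v$ and $v\mapsto P_t\langle v,\cdot\rangle$ are isomorphisms onto the image of $P_t$, and have the same limit. The determinant of $J_t$ on this image is therefore non-zero, with the sign of $\det\nabla V_t$. The signature is thus $(-1)^n\,\mathrm{Sgn}\det\mathrm{Hess}(R_f)$. By the Poincaré–Hopf Theorem, the sum is $(-1)^n\chi(M)$. This equals $-\chi(M)$, since $\chi(M)=0$ for even $n$. $\square$

## 4 - Solutions with Caps.

### 4.1 Overview.

A **$\delta$-cap** of a hypersurface $\Sigma$ consists of a compact set $U\subseteq\Sigma$ and a smooth function $\eta$, defined near $z(U)$ in $M$, such that:

(i) $\mathrm{Hess}(\eta)\geq\delta$ and $|\nabla^k\eta|\leq1$ for $1\leq k\leq4$, at every point of $z(U)$; and

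(ii) $\max_U\eta=0$, and $\eta\leq-\delta$ on the possibly empty boundary of $U$.

**Theorem 4.1.** *For every $\delta>0$ and all sufficiently small $t$, every $t$-solution with a $\delta$-cap is one of Ye's spheres.*

We apply the maximum principle twice. The first application bounds the curvature near the top of the cap, and the second finds a point at which the hypersurface cannot resemble a cylinder. The use of Simons' identity for concave $K$ follows Ecker and Huisken [4]. Absorbing the derivatives of a cut-off function by means of (2.2) is the Pogorelov-type argument of Sheng, Urbas and Wang [19].

Throughout this section, $h=1/t$ is large.

### 4.2 Differential Inequalities.

Denote:
$$S=\sum K_i\lambda_i(\lambda_1-\lambda_i).$$
By local convexity, $S\geq0$.

**Lemma 4.2.** *There exists $C_0\geq1$, depending only on $M$ and $f$, with the following property. If $\Theta$ is smooth and $\Theta\geq\lambda_1$ near a point $q$ of a $t$-solution, with equality at $q$, then at $q$:*
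$$L\Theta\geq\lambda_1S+\frac2{\lambda_1}\sum(K_i-K_1)(\Theta_{;i}+c_i)^2-C_0T\lambda_1,$$
*for some numbers $c_i$ with $|c_i|\leq C_0$.*

**Proof:** Extend $e_1$ by radial parallel transport. Since $A(e_1,e_1)\leq\Theta$, with equality at $q$, we have $\Theta_{;i}=A_{11;i}$ and $\Theta_{;ii}\geq A_{11;ii}$. The Codazzi and Gauss equations give:
$$A_{1i;1}=A_{11;i}+O(1),\qquad A_{11;ii}=A_{ii;11}+\lambda_1\lambda_i(\lambda_1-\lambda_i)+O(\lambda_1).$$
Differentiating $K(A)=h+f/h$ twice gives:
$$\sum K_iA_{ii;11}=-D^2K(\nabla_1A,\nabla_1A)+O(\lambda_1).$$
The result follows from (2.1) and (2.2). $\square$

Let $(U,\eta)$ be a cap. Let $\eta_i$ and $\eta_{ii}$ denote components of the ambient gradient and Hessian of $\eta$, and set:
$$u=\langle\nabla\eta,\nu\rangle,\qquad v=\mathrm{Hess}(\eta)(\nu,\nu).$$
The Codazzi equation and the first derivative of the curvature equation give $\sum_iK_iA_{ik;i}=O(T)$. Direct differentiation therefore yields:
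$$\begin{aligned}
u_{;i}&=\lambda_i\eta_i+O(1),\qquad v_{;i}=O(\lambda_1),\\
L\eta&=\sum K_i\eta_{ii}-Ku,\\
Lu&=-u\sum K_i\lambda_i^2+2\sum K_i\lambda_i\eta_{ii}-Kv+O(T),\\
Lv&=2\sum K_i\lambda_i^2(\eta_{ii}-v)+O(T\lambda_1).
\end{aligned} \tag{4.1}$$

### 4.3 The Curvature Bound.

Denote $\epsilon=\delta/(2C_0)$.

**Proposition 4.3.** *There exists $C_1$, independent of $t$ and of the solution, such that $\lambda_1\leq C_1h$ on $U\cap\{\eta\geq-\epsilon/2\}$.*

**Proof:** Set $w=\eta+\epsilon$, and let $Q$ be the maximum of $w\lambda_1-u$ over $U\cap\{w\geq0\}$. Since $\lambda_1\geq K\geq h/2$, we have $Q\geq\epsilon h/2-1>1$. The maximum is therefore attained at an interior point $q$ of $U$ where $w>0$. Lemma 4.2 applies at $q$ to $\Theta=(Q+u)/w$.

Differentiating $w\Theta-u=Q$ gives, at $q$:
$$w\Theta_{;i}=-(\lambda_1-\lambda_i)\eta_i+O(1),\qquad 0=wL\Theta+2\sum K_i\eta_i\Theta_{;i}+\lambda_1L\eta-Lu.$$
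By (4.1):
$$\lambda_1L\eta-Lu\geq\delta T\lambda_1-uS-C(K+T).$$
The terms involving $\Theta_{;i}$ satisfy:
$$\begin{aligned}
&\frac{2w}{\lambda_1}\sum(K_i-K_1)(\Theta_{;i}+c_i)^2+2\sum K_i\eta_i\Theta_{;i}\\
&\qquad\geq-\frac2w\sum\eta_i^2\,\frac{\lambda_1-\lambda_i}{\lambda_1}\big(K_i\lambda_i+K_1(\lambda_1-\lambda_i)\big)-\frac{CT}w\\
&\qquad\geq-\frac{C(K+T)}w,
\end{aligned}$$
because $K_i\lambda_i\leq K$ for every $i$. Combining these relations yields:
$$0\geq QS+(\delta-C_0w)T\lambda_1-C(K+T)/w.$$
Now $QS\geq0$, $C_0w\leq\delta/2$ and $T\geq1$. Hence $w\lambda_1\leq Ch$ at $q$, so that $Q\leq Ch$. The result follows. $\square$

### 4.4 Excluding Cylinders.

Denote $U'=U\cap\{\eta\geq-\epsilon/4\}$.

**Proposition 4.4.** *For small $t$, there is a point of $U'$ at which $\lambda_n\geq\lambda_1/2$.*

**Proof:** On $U'$, the vector $\lambda/h$ lies in a fixed compact subset of the interior of $\Gamma$, so $T$ is bounded. For $x\in U'$, define:
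$$\psi(x,\rho)=\eta-\rho u+\tfrac12\rho^2v,\qquad G(x,\theta)=\theta/h+B\psi(x,1/\theta).$$
Here $B$ is a large constant, independent of $h$. Implied constants may depend on $B$. For $h/2\leq\theta\leq2C_1h$, we have:
$$G_\theta=h^{-1}+O(h^{-2}),\qquad G_{\theta\theta}=O(h^{-3}).$$

If $B>4(C_1+1)/\epsilon$, then $G(x,\lambda_1(x))$ is positive where $\eta=0$ and negative where $\eta=-\epsilon/4$. It thus attains its maximum over $U'$ at an interior point $q$. Define $\Theta$ near $q$ by requiring that $G(x,\Theta(x))$ equal this maximum. Then $\Theta$ is smooth, and $\Theta\geq\lambda_1$ with equality at $q$.

Put $\rho=1/\lambda_1(q)$. Taking derivatives of $G$ and $\psi$ along $\Sigma$ with the second variable fixed, we have at $q$:
$$0=G_\theta L\Theta+BL\psi+2\sum K_iG_{\theta;i}\Theta_{;i}+G_{\theta\theta}\sum K_i\Theta_{;i}^2. \tag{4.2}$$
By (4.1):
$$\Theta_{;i}=-hB(1-\rho\lambda_i)\eta_i+O(1),\qquad G_{\theta;i}=B\rho^2\lambda_i\eta_i+O(h^{-2}).$$
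The last two terms of (4.2) are therefore $O(h^{-2}S)+O(h^{-1})$. Using (4.1) again, together with $K-\rho\sum K_i\lambda_i^2=\rho S$, we obtain:
$$L\psi=\sum K_i(1-\rho\lambda_i)^2\eta_{ii}-\rho S(u-\rho v)+O(h^{-1}).$$
Finally, Lemma 4.2 gives $G_\theta L\Theta\geq S/2-C_2$ for large $h$, where $C_2$ does not depend on $B$. Since $K_n\geq1/n$, (4.2) becomes:
$$0\geq\big(\tfrac12-O(h^{-1})\big)S+\frac{B\delta}n\Big(1-\frac{\lambda_n}{\lambda_1}\Big)^2-C_2-O(h^{-1}).$$
It suffices to choose $B\geq4n(C_2+1)/\delta$ and then $h$ large. $\square$

**Proof of Theorem 4.1:** Take a sequence of counterexamples with $t_j\to0$, and let $q_j$ be given by Proposition 4.4. Since $|\nabla\eta|\leq1$, Proposition 4.3 applies on the intrinsic ball of radius $\epsilon/4$ about $q_j$. The limit given by Corollary 2.3 has $\lambda_n>0$ at its base point, and so is a unit sphere. Proposition 3.1 now gives a contradiction. $\square$

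## 5 - Uniqueness.

### 5.1 Overview.

It remains to find caps. The following result does not involve $K$.

**Theorem 5.1.** *Suppose that $M$ has no totally geodesic submanifold of dimension $m$ with $2\leq m\leq n-1$. Let $\Sigma_j$ be closed, locally convex hypersurfaces with $\min_{\Sigma_j}\lambda_1\to\infty$. Either a subsequence has $\delta$-caps for a fixed $\delta>0$, or $b_1(\Sigma_j)>0$ for all large $j$.*

The model is Cheeger and Gromoll's theorem that the relative interior of a convex set is totally geodesic [3]. However, $\Sigma_j$ need not bound anything, and may become dense in $M$. We therefore take pointed limits in the unit tangent bundle, as Labourie does for surfaces in [10].

Rescale $M$ so that its injectivity radius exceeds $100$ and $\kappa:=2\sup|\mathrm{sec}|$ is small.

### 5.2 Fronts.

The ambient space is now $M$, a dilation of $M$, or $\mathbb R^{n+1}$, with the corresponding value of $\kappa$. Furnish its unit tangent bundle with the metrics $g_s=|dz|^2+s^2|D\nu|^2$. Let $(p_s,\nu_s)$ be the image of $(z,\nu)$ under the geodesic flow at time $s$.

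A **front** is a connected $n$-manifold $\Lambda$ with a continuous map $(z,\nu)$ into the unit tangent bundle such that, for all $s\in\,]0,1]$:

(F1) $p_s$ is a complete, immersed $C^{1,1}$ hypersurface with outward normal $\nu_s$, whose principal curvatures lie almost everywhere in $[-\kappa s,\,s^{-1}+\kappa s]$.

Here $p_s$ need only be a local homeomorphism onto a $C^{1,1}$ hypersurface. The front is **thin** if, in addition, for all $s\in\,]0,1]$:

(F2) $p_s$ is nowhere touched locally from the inside by a smooth hypersurface whose principal curvatures are all less than $s^{-1}-\kappa s$.

The flow at time $s$ is uniformly bilipschitz for $g_s$. By (F1), lengths measured by $p_s$ and by $g_s$ are thus uniformly comparable. We give $\Lambda$ the metric induced by $p_1$. The map $(z,\nu)$ is then uniformly bilipschitz on balls of a uniform radius.

Pointed fronts subconverge to fronts. Indeed, the hypersurfaces $p_1$ have bounded curvature, and so subconverge in the pointed $C^1$ sense (see [20]). That is, there are almost isometric embeddings $\iota$ of larger and larger compact subsets of the limit, along which $(z,\nu)$ converges uniformly. For each $s$, the maps $p_s$ are locally uniformly bilipschitz parametrisations of uniform $C^{1,1}$ graphs, so (F1) passes to the limit. So does (F2): a hypersurface touching the limit can be bent slightly and translated so as to touch the approximating hypersurfaces.

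By Riccati comparison, the principal curvatures of $p_s$ over $\Sigma_j$ are within $\kappa s$ of $\lambda_i/(1+s\lambda_i)$. Each $\Sigma_j$ is thus a front, and every pointed limit $\Lambda$ of the $\Sigma_j$ is a thin front.

Dilating $M$ by $\sigma^{-1}$ and letting $\sigma\to0$ along a subsequence, we obtain at each $q\in\Lambda$ a thin front in $T_{z(q)}M$. We call it a **tangent front**.

**Lemma 5.2.** *For every thin front in $\mathbb R^{n+1}$, there is a closed convex set $\Omega$ of dimension at most $n-1$ such that $(z,\nu)$ is a covering map onto the set of pairs $(x,\xi)$, where $x\in\Omega$ and $\xi$ is a unit outward normal to $\Omega$ at $x$.*

**Proof:** Apply Theorem 2.1 to each $p_s$. Suppose that one of them is a product with a plane curve. Then $\nu$ takes values in a plane $P$, so $p_1$ is also locally such a product. Its curve has curvature $1$ almost everywhere, by (F1) and (F2). The $P$-component of $z=p_1-\nu$ is thus constant, and we let $\Omega$ be the corresponding translate of $P^\perp$.

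Otherwise, $\langle p_s(q')-p_s(q),\nu(q)\rangle\leq0$ for all $q$, $q'$ and $s$. Letting $s\to0$ gives the same inequality for $z$, and we let $\Omega$ be the closed convex hull of the image of $z$.

In both cases, $\nu$ is normal to $\Omega$ at $z$. Thus $p_1$ is a local isometry into the boundary of the unit neighbourhood $\Omega_1$ of $\Omega$, and by completeness it covers a component. This component is not a hyperplane, by (F2), and so is the whole of $\partial\Omega_1$. If $\dim\Omega\geq n$, then either $\partial\Omega_1$ has a flat piece, or it is touched from the inside by a ball of radius greater than $1$. Both contradict (F2). $\square$

We call the convex set of a tangent front at $q$ a **tangent set** at $q$. It contains $0$.

**Lemma 5.3.** *Let $\Omega$ be a tangent set at $q\in\Lambda$. Every Lipschitz path of unit outward normals to $\Omega$ at $0$, starting at $\nu(q)$, is the image under $\nu$ of a path in $\Lambda$ which starts at $q$ and along which $z$ is constant.*

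**Proof:** Lift the path to the tangent front by Lemma 5.2, and send it into $\Lambda$ by the embeddings $\iota_\sigma$. The resulting paths are uniformly Lipschitz for $\sigma^{-2}|dz|^2+|Dν|^2$. They subconverge as $\sigma\to0$ to the required path. $\square$

The cone of normals at $0$ is convex and contains $\Omega^\perp$, which has dimension at least $2$. Each of its unit vectors can therefore be reached by such a path of length at most $\pi$.

### 5.3 A Support Inequality.

**Lemma 5.4.** *There exist $c,b>0$, depending only on $M$, such that for any points $q,q'$ of $\Lambda$ at distance less than $c$:*
$$\big\langle\mathrm{Exp}_{z(q)}^{-1}z(q'),\nu(q)\big\rangle\leq b\,d\big(z(q),z(q')\big)^3.$$

**Proof:** It suffices to prove this for $\Sigma_j$. Take normal coordinates $x$ about $z(q)$, and put $e=\nu(q)$. Change coordinates to:
$$y=x-b|x|^3e.$$
Let $\omega$ be the Euclidean unit normal of $\Sigma_j$ in the coordinates $y$. On a ball about $q$ whose radius depends only on $M$ and $b$, the Jacobian of this change is close to the identity and $\langle\omega,e\rangle\geq1/2$.

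A geodesic of $\Sigma_j$ satisfies $\ddot x=-A(\dot x,\dot x)\nu+O(|x||\dot x|^2)$. The Euclidean Hessian of $|x|^3$ is at least $3|x|$. Thus, with $C$ independent of $b$:
$$\langle\ddot y,\omega\rangle\leq(C-3b/2)|x||\dot x|^2.$$
For large $b$, the Euclidean shape operator $A'$ in the coordinates $y$ is therefore non-negative.

The parallel hypersurface $y+\omega$ has principal curvatures in $[0,1]$, and its metric is comparable to $g_1$. A uniform neighbourhood of $q$ in it is thus the graph of a concave function $\phi$ over a ball about $0$ in $e^\perp$, with maximum $\phi(0)=1$.

Follow the ascending gradient flow of $\phi$ from any point of this ball. By concavity, the distance to $0$ does not increase, and $D\phi\to0$ along a sequence of times. The velocity of $y+\omega$ is a positive multiple of the tangential component $e^T$ of $e$. Hence $\langle\dot y,e\rangle$ is a positive multiple of $\langle(1+A')^{-1}e^T,e^T\rangle$, and $\langle y,e\rangle$ is non-decreasing. However:
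$$\langle y,e\rangle=\phi-\langle\omega,e\rangle\leq1-\langle\omega,e\rangle,$$
and the right hand side tends to $0$ along the above sequence. Thus $\langle y,e\rangle\leq0$ at the starting point, as required. $\square$

### 5.4 Totally Geodesic Submanifolds.

**Proposition 5.5.** *Let $m$ be the greatest dimension of a tangent set of $\Lambda$, and suppose that $m\geq1$. Then $M$ contains a totally geodesic submanifold of dimension $m$. If every tangent set is a line, then $(z,\nu)$ locally identifies $\Lambda$ with the unit normal bundle of a geodesic.*

**Proof:** Let $\Omega$ be a tangent set of dimension $m$ at a point $q$, and let $V$ be its linear span. We identify tangent spaces near $z(q)$ using normal coordinates.

Choose a point $o$ of the tangent front such that $a:=z(o)$ is in the relative interior of $\Omega$. If $\Omega=V$, take $o$ to be the base point. Fix a small $\epsilon>0$. Let $W$ be a compact neighbourhood of $o$, of diameter less than $\epsilon$, which $z$ maps into the relative interior of $\Omega$. Let $U=\iota_\sigma(W)\subseteq\Lambda$, where $\sigma$ is small.

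*The normal cones.* For $q'\in U$, choose a tangent set $\Omega'$ at $q'$, and let $N_{q'}$ be its cone of normals at $0$. By Lemma 5.3, each unit vector of $N_{q'}$ is reached from $q'$ by a path along which $z$ is constant and $\nu$ travels a distance at most $\pi$. This path has bounded length at every scale. It therefore lies in the image under $\iota_\sigma$ of a fixed compact set.

Over the relative interior of $\Omega$, all normals lie in $V^\perp$. For small $\sigma$, and uniformly in $q'$, every unit vector of $N_{q'}$ is thus within $\epsilon$ of $V^\perp$. On the other hand, $N_{q'}$ contains $\Omega'^\perp$, whose dimension is at least that of $V^\perp$ by maximality of $m$. Hence $\Omega'^\perp$ has the same dimension as $V^\perp$ and is $O(\epsilon)$-close to it. Moreover $N_{q'}=\Omega'^\perp$, since otherwise $N_{q'}$ would contain a unit vector orthogonal to $\Omega'^\perp$.

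*Third order contact.* Let $q',q''\in U$, and denote $z'=z(q')$, $z''=z(q'')$. Let $\xi\in N_{q'}$ be a unit vector, and join $\nu(q')$ to $\xi$ by an arc in $N_{q'}$. There is an $O(\epsilon)$-close path of unit vectors in $N_{q''}$ starting at $\nu(q'')$. Lift both paths by Lemma 5.3. The lifts start $O(\epsilon)$ apart. Since $(z,\nu)$ is uniformly bilipschitz on balls of uniform radius, they remain $O(\epsilon)$ apart by continuity. Lemma 5.4 applies to their end points, and gives:
$$\langle\mathrm{Exp}_{z'}^{-1}z'',\xi\rangle\leq b\,d(z',z'')^3\qquad\text{for every unit }\xi\in N_{q'}. \tag{5.1}$$

*Conclusion.* Since $N_{q'}$ is a linear subspace close to $V^\perp$, (5.1) shows that $z(U)$ is the graph of a Lipschitz function over its projection to $V$.

The set $W$ contains a lift of the disc $\{(a+v,\nu(o)):v\in V,\ |v|\leq\epsilon'\}$, for some $\epsilon'>0$. On this disc, the projection of $\sigma^{-1}z\circ\iota_\sigma$ converges uniformly to $v\mapsto a+v$. By degree theory, the projection of $z(U)$ contains a ball about $\sigma a$.

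By (5.1), at each point $z'$ over this ball, the graph agrees with the smooth submanifold $\mathrm{Exp}_{z'}(N_{q'}^\perp)$ up to a uniform error of third order. It is therefore $C^2$, and has the same $2$-jet as this submanifold at $z'$. Its second fundamental form thus vanishes everywhere, which proves the first assertion.

If every tangent set is a line, the argument applies at every $q$, with $a=0$. Since $\nu(q')\in N_{q'}$, the map $(z,\nu)$ sends a neighbourhood of $q$ injectively into the unit normal bundle of a geodesic. The second assertion follows by invariance of domain. $\square$

**Proof of Theorem 5.1:** Suppose first that some pointed limit $\Lambda$ has a tangent set $\Omega$ containing no line. Then $\partial\Omega_1$ is homeomorphic to $S^n$ or $\mathbb R^n$, so the covering of Lemma 5.2 is trivial. With $e$ and $c$ as in (2.3), set:
$$\eta(x)=\langle x,e\rangle+\tfrac c2\sqrt{1+|x|^2}.$$
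This function is strictly convex, and tends to $-\infty$ at infinity in $\Omega$. The subset $W$ of the tangent front on which $\eta\circ z$ is within $2$ of its maximum is therefore compact.

Fix a small $\sigma$. In normal coordinates, $\eta(x/\sigma)$ is strictly convex in $M$ near $z(\iota_\sigma W)$. Its maximum over $\iota_\sigma W$ exceeds its boundary values by more than $1$. The same then holds on the corresponding subsets of $\Sigma_j$, along a subsequence. Normalising this fixed function yields $\delta$-caps.

Otherwise, every tangent set of every pointed limit contains a line. By Lemma 5.2, Proposition 5.5 and the hypothesis on $M$, every tangent set is a line. Every pointed limit is thus locally the unit normal bundle of a geodesic.

Suppose that $n=2$. For large $j$, the image under $z$ of the unit ball about any $q\in\Sigma_j$ is close to a geodesic segment of definite length, almost orthogonal to $\nu(q)$. This determines a line in $T_q\Sigma_j=\nu(q)^\perp$ up to a small error. Averaging local choices with a partition of unity gives a line field. Hence $\chi(\Sigma_j)=0$, and $b_1(\Sigma_j)>0$.

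Suppose that $n\geq3$. A geodesic is determined by its germ, and $\mathbb R\times S^{n-1}$ is simply connected. By completeness, every pointed limit is therefore covered by the unit normal bundle $\mathbb R\times S^{n-1}$ of a complete geodesic. This covering is injective over segments of length $100$, since $(z,\nu)$ is. For large $j$, in the metric induced by $p_1$, every point of $\Sigma_j$ thus lies on the central sphere of an almost isometrically embedded copy of $[-50,50]\times S^{n-1}$.

Choose $q_0,q\in\Sigma_j$ realising the diameter, and let $Z$ be such a central sphere through $q$. If $Z$ separates $\Sigma_j$, take a point $q'$ at height $\pm20$ on a side not containing $q_0$. Then:
$$d(q_0,q')\geq d(q_0,Z)+15\geq d(q_0,q)-4+15,$$
which is absurd. So $Z$ is two-sided and does not separate, and $b_1(\Sigma_j)>0$. $\square$

### 5.5 Proofs of Theorems I and II.

**Proof of Theorem I:** Suppose that $\Sigma_j$ are $t_j$-solutions of the stated type, with $t_j\to0$, none of which is one of Ye's spheres. By Theorem 4.1, no subsequence has $\delta$-caps for a fixed $\delta$.

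For the final assertion, choose $r$ such that the squared distance to any point is smooth and uniformly convex on the ball of radius $2r$. After normalisation, it defines a cap with $U=\Sigma_j$, which is a contradiction.

In case (i), $\lambda_1\geq K\to\infty$, and Theorem 5.1 gives $b_1(\Sigma_j)>0$, which is a contradiction.

In case (ii), suppose that $\mathrm{sec}\leq-a^2<0$. Lift the sphere $\Sigma_j$ to the universal cover of $M$. Take normal coordinates $x$ about a point of the lift farthest from some origin, and let $e$ be the outward radial direction there. Comparison with the hyperbolic law of cosines gives, on the lift:
$$\langle x,e\rangle\leq-|x|\tanh(a|x|/2).$$
For a small fixed $r$, the function $\langle x,e\rangle+a|x|^2/4$ is uniformly convex on $\{|x|\leq r\}$. It is at most $-a|x|^2/8$ on the part of the lift in this ball. After normalisation, it descends to a cap, which is a contradiction.

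In case (iii), $\lambda_1K(1,0,\dots,0)\leq K$, so Corollary 2.3 applies at all points. For large $j$, the rescaled principal curvatures are everywhere close to those of one of the finitely many cylinders $S^k\times\mathbb R^{n-k}$. By connectedness, $k$ is constant on $\Sigma_j$. By Proposition 3.1, $k<n$. The $k$ largest principal curvatures then split $TS^n$ into two subbundles of ranks strictly between $0$ and $n$. These are orientable and have vanishing Euler classes, so $\chi(S^n)=0$. This is false for even $n$. $\square$

**Proof of Theorem II:** Combine Theorem I(i) with the genericity result of [12] stated in Section 1.2, and with Proposition 3.2. $\square$

## 6 - Optimality.

### 6.1 Overview.

We construct embedded, locally strictly convex spheres whose $K$-curvatures are constant and tend to infinity, but whose diameters do not tend to zero. These are $t$-solutions with $f=0$, and are not Ye's spheres. The first family collapses onto a projective space, and the second onto a disc.

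### 6.2 Hopf Fibrations.

Tubes are a familiar source of hypersurfaces of large constant mean curvature (see [14]). We arrange for them to be convex spheres.

**Proposition 6.1.** *For $n=2k+1\geq3$, there is a metric on $\mathbb{CP}^{k+1}$ for which uniqueness fails for mean curvature.*

**Proof:** Let $\pi:S^n\to\mathbb{CP}^k$ be the Hopf fibration, let $\theta$ be its connection form, with period $2\pi$, and let $g_0$ be any metric on $\mathbb{CP}^k$. The metric:
$$dr^2+r^2\theta^2+(1+r^2)\pi^*g_0$$
extends smoothly over $r=0$ to the associated disc bundle. This bundle is a neighbourhood of a hyperplane in $\mathbb{CP}^{k+1}$, and we extend the metric arbitrarily outside it.

The level sets of $r$ are embedded spheres. Their principal curvatures are $1/r$, once, and $r/(1+r^2)$, $n-1$ times. As $r\to0$, their mean curvatures tend to infinity and they converge to $\mathbb{CP}^k$. $\square$

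### 6.3 Confocal Ellipsoids.

Let $n\geq4$. Choose an odd positive integer $m$ such that:
$$\alpha:=\frac{n+1}{2m-1}\leq1,\qquad\alpha<n-3.$$
Any large odd $m$ will do. When $n=8,12,\dots$, we take $m=1+n/2$, so that $\alpha=1$. Denote $N=n-1+\alpha$.

Let $\gamma$ be the convolution of $x\mapsto\min_ix_i$ with a radial mollifier of large radius $\ell$ on $\mathbb R^n$. Define:
$$k(x)=\frac1N\Big(\sum x_i+(\alpha-1)\gamma(x)\Big),\qquad K(\lambda)=e^{k(\log\lambda)-k(0)}.$$
Then $K$ is symmetric and homogeneous of degree $1$, and extends continuously by zero to $\partial\Gamma_0$. Moreover, $k_i\geq\alpha/N$ and $\sum k_i=1$. Concavity of $K$ is equivalent to:
$$\sum k_{ij}\xi_i\xi_j\leq\sum k_i\xi_i^2-\Big(\sum k_i\xi_i\Big)^2 .$$
Both sides are unchanged by adding a multiple of $(1,\dots,1)$ to $\xi$. When $\sum\xi_i=0$, the right hand side is at least $\alpha|\xi|^2/N$, and the left hand side is $O(|\xi|^2/\ell)$. For large $\ell$, $K$ is therefore a curvature function on $\Gamma_0$. It has unbounded growth, and is extrinsic curvature when $\alpha=1$.

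The function $\gamma$ does not depend on those $x_i$ which exceed the minimum by more than $2\ell$. Hence, if $\mu>e^{2\ell}\min(a,a\tau)$, then:
$$K(a,a\tau,\mu,\dots,\mu)^N=e^{-Nk(0)}a^{1+\alpha}\Phi(\tau)\mu^{n-2}, \tag{6.1}$$
where $\Phi$ is an increasing diffeomorphism of $]0,\infty[$, equal to $\tau^\alpha$ for small $\tau$.

**Proposition 6.2.** *Every closed $(n+1)$-manifold carries a metric for which uniqueness fails for this $K$.*

**Proof:** Let $(s,\theta)$ be polar coordinates on the first factor of $\mathbb R^2\times\mathbb R^{n-1}$, and let $r$ be the radius in the second. Introduce elliptic coordinates $X\geq1$ and $0\leq Y\leq1$ by:
$$s=XY,\qquad r^2=(X^2-1)(1-Y^2),$$
and denote $D=X^2-Y^2$. The functions $X$ and $Y^2$ are smooth away from the circle $\{D=0\}$, and $D^2=(s^2+r^2+1)^2-4s^2$ is smooth everywhere. The level sets of $X$ are ellipsoids, which collapse to the unit disc of $\mathbb R^2$ as $X\to1$.

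On the ball $\{X<1+\epsilon\}$, consider a metric of the form:
$$g=ds^2+dr^2+w^2d\theta^2+r^2e^{2\beta}g_{S^{n-2}},$$
where $w$ and $\beta$ depend on $(X,Y)$. We have:
$$ds^2+dr^2=D\Big(\frac{dX^2}{X^2-1}+\frac{dY^2}{1-Y^2}\Big).$$
The level sets of $X$ therefore have principal curvatures $(a,a\tau,\mu,\dots,\mu)$, where:
$$a=\frac{X\sqrt{X^2-1}}{D^{3/2}},\qquad\tau=\frac DX\,\partial_X\log w,\qquad\mu=\frac{abD}{X^2-1},\qquad b=1+\frac{X^2-1}X\,\partial_X\beta. \tag{6.2}$$
Wherever (6.1) applies, $K^N$ is thus a constant multiple of:
$$X^N(X^2-1)^{(\alpha+3-n)/2}\cdot D^{-\alpha(m+1)}\Phi(\tau)\,b^{n-2}. \tag{6.3}$$

Let $\zeta(Y)\in[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Define $\tau$ and $b$ by:
$$\Phi(\tau)=\Phi(1)\big(DX^{-2\zeta}\big)^{\alpha(m+1)},\qquad b^{n-2}=X^{2\zeta\alpha(m+1)}.$$
Define $\beta$ and $w$ by integrating (6.2) from $X=1$. We take $\beta(1,Y)=0$. We take $\log w(1,Y)$ to be smooth on $]0,1]$, equal to $\log Y$ near $0$, and equal to $c(1-Y^2)^{m+1}/(2m+2)$ near $1$, where $c=\Phi(1)^{1/\alpha}$.

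For small $\epsilon$, the metric is smooth. There are three places to check:

(i) near $Y=1$, we have $\beta=0$ and $\tau=cD^{m+1}$. Hence $\log w=cD^{m+1}/(2m+2)$, which is smooth because $m+1$ is even;

(ii) near $Y=0$, $\tau$ is a smooth function of $Y^2/X^2$, equal to $1$ at $0$. Hence $\log(w/s)$ is $s^2$ times a smooth function, and $ds^2+w^2d\theta^2$ extends smoothly over $s=0$; and

(iii) where $Y<1$, $\beta$ is $X-1$ times a smooth function, and hence $r^2$ times a smooth function. Thus $dr^2+r^2e^{2\beta}g_{S^{n-2}}$ extends smoothly over $r=0$.

Next, $\mu/a\geq D/(X^2-1)\geq1$. Where $D$ is small, so is $\tau$. Elsewhere, $\mu/a$ is large for $X$ close to $1$. So (6.1) applies on all the level sets close to $X=1$.

By construction, the second factor of (6.3) equals $\Phi(1)$. These level sets are therefore locally strictly convex and have constant $K$-curvature, which tends to infinity because $\alpha<n-3$. Since they converge to a disc, their diameters do not tend to zero. Finally, after reducing $\epsilon$, we embed the ball in the given manifold and extend $g$. $\square$

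**Proof of Theorem III:** Assertion (i) follows from Theorem I(iii) and Proposition 6.1. Assertion (ii) follows from Theorem I(i) for $n=2$, from Proposition 6.1 for $n=3$, and from Proposition 6.2 for $n\geq4$. Assertion (iii) is the case $\alpha=1$ of Proposition 6.2. $\square$

## 7 - Bibliography.

[1] Alexandrov A. D., A characteristic property of spheres, *Ann. Mat. Pura Appl.* **58** (1962), 303–315

[2] Andrews B., Pinching estimates and motion of hypersurfaces by curvature functions, *J. Reine Angew. Math.* **608** (2007), 17–33

[3] Cheeger J., Gromoll D., On the structure of complete manifolds of nonnegative curvature, *Ann. of Math.* **96** (1972), 413–443

[4] Ecker K., Huisken G., Immersed hypersurfaces with constant Weingarten curvature, *Math. Ann.* **283** (1989), 329–332

[5] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, second edition, Springer-Verlag, (1983)

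[6] Hartman P., On complete hypersurfaces of nonnegative sectional curvatures and constant $m$th mean curvature, *Trans. Amer. Math. Soc.* **245** (1978), 363–374

[7] van Heijenoort J., On locally convex manifolds, *Comm. Pure Appl. Math.* **5** (1952), 223–242

[8] Jonker L. B., Norman R. D., Locally convex hypersurfaces, *Canad. J. Math.* **25** (1973), 531–538

[9] Kato T., *Perturbation theory for linear operators*, Springer-Verlag, (1966)

[10] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.* **7** (1997), 496–534

[11] Laurain P., Concentration of CMC surfaces in a 3-manifold, *Int. Math. Res. Not.* (2012), no. 24, 5585–5649

[12] Lytchak A., Petrunin A., About every convex set in any generic Riemannian manifold, *J. Reine Angew. Math.* **782** (2022), 235–245; arXiv:2103.15189

[13] Mahmoudi F., Constant $k$-curvature hypersurfaces in Riemannian manifolds, *Differential Geom. Appl.* **28** (2010), 1–11

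[14] Mahmoudi F., Mazzeo R., Pacard F., Constant mean curvature hypersurfaces condensing on a submanifold, *Geom. Funct. Anal.* **16** (2006), 924–958

[15] Micheletti A. M., Pistoia A., Generic properties of critical points of the scalar curvature for a Riemannian manifold, *Proc. Amer. Math. Soc.* **138** (2010), 3277–3284

[16] Murphy T., Wilhelm F., Random manifolds have no totally geodesic submanifolds, *Michigan Math. J.* **68** (2019), 323–335

[17] Pacard F., Xu X., Constant mean curvature spheres in Riemannian manifolds, *Manuscripta Math.* **128** (2009), 275–295

[18] Rosenberg H., Smith G., Degree theory of immersed hypersurfaces, *Mem. Amer. Math. Soc.* **265** (2020), no. 1290; arXiv:1010.1879

[19] Sheng W., Urbas J., Wang X.-J., Interior curvature bounds for a class of curvature equations, *Duke Math. J.* **123** (2004), 235–264

[20] Smith G., An Arzela-Ascoli Theorem for immersed submanifolds, *Ann. Fac. Sci. Toulouse Math.* **16** (2007), 817–866

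[21] Smith G., Constant curvature hyperspheres and the Euler Characteristic, arXiv:1103.3235

[22] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.* **147** (1991), 381–396
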